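\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Flat Descent for K\"ahler Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32J27, 32C15, 32G10}

\begin{abstract}
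\noindent We prove that the image of a K\"ahler space under a proper flat
surjective morphism is K\"ahler. The spaces may be singular, non-reduced and
non-compact, so this answers a question of Hironaka in full. We also give a
non-compact K\"ahler surface whose Douady space is not K\"ahler. Thus
Hironaka's companion question has a negative answer in the same generality.
\end{abstract}
\maketitle

\section{Introduction}
K\"ahler spaces play the role in analytic geometry that polarized schemes play
in algebraic geometry. Moduli problems lead to singular and non-reduced ones,
and one would like to know which constructions preserve the class. Hironaka
raised two problems of this kind (see the introduction of \cite{V2}).
\begin{enumerate}
\item[(A)] Is the Douady space of a K\"ahler space K\"ahler?
\item[(B)] If $X$ is K\"ahler and $\pi:X\to S$ is proper, flat and surjective,
is $S$ K\"ahler?
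\end{enumerate}
Varouchas solved (B) for manifolds in \cite{V1} and for normal $S$ in
\cite{V2}; see also the appendix of \cite{DHP}. His method, together with the
work of Barlet and Varouchas on the cycle space, gives the following.

\begin{prop}(J. Varouchas, D. Barlet, see \cite{V2}, \cite{BV})
Let $\pi:X\to S$ be proper, flat and surjective, with fibers of pure
dimension. If $X$ is K\"ahler, then so is $S_\red$.
\end{prop}

The potentials on $S_\red$ are found by integrating over the fibers, one point
at a time, and this does not see the nilpotents of $S$. Nilpotents matter: a
first order thickening of $\Pb^2$ can fail to be K\"ahler. As far as we know,
(B) has remained open for non-reduced $S$.

Our main result (Theorem \ref{main}) is that (B) holds for arbitrary complex
spaces. It is even enough that some coherent sheaf on $X$, with non-zero
fibers, be flat over $S$. A K\"ahler metric on $X$ has a class $\kappa$ in real
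Deligne cohomology. For fibers of dimension $m$ we push $\kappa^{m+1}$ forward
to a class in
\[
H^1(S,\Oc_S/\R),
\]
where $\Oc_S$ is the full structure sheaf, and show that this class contains a
K\"ahler metric. This is an analogue for K\"ahler classes of the Deligne
pairing of line bundles.

The potentials we use are those of Varouchas. The additional ingredient is an
$\Oc_S$-valued trace which sends real cohomology classes to real
\emph{constants}, with no nilpotent error. It is built in Sections
\ref{traces} and \ref{patching}. It is an analytic form of the relative
fundamental class of Ang\'eniol and El Zein \cite{AE} (compare \cite{K}), and
we patch it by the cutting argument that \cite{BV} uses over a reduced base.

In Section \ref{douady} we deduce that, for any K\"ahler space, the part of the
Douady space parametrizing reduced subspaces of pure dimension is K\"ahler,
nilpotents included. In Section \ref{examples} an elementary example shows that
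the whole Douady space need not be, so that (A) is false as stated. The example
is non-compact. Problem (A) for compact spaces, which is recorded in
\cite[Section 4]{A}, is not treated here.

\section{Review of K\"ahler Spaces}
Complex spaces are Hausdorff and second countable, and may be non-reduced. If
$X$ is defined by an ideal $I$ in an open set $B\subset\C^N$, the complex
$\A^\bullet_X$ of smooth forms is the quotient of $\A^\bullet_B$ by the
differential ideal generated by $I$ and $\overline I$. It is bigraded, consists
of fine sheaves, and receives a map from the holomorphic de Rham complex
$\Omega^\bullet_X$. We write $F^p$ for the Hodge filtration on either complex,
$\Omega^{\le m}=\Omega^\bullet/F^{m+1}$, and $d^c=i(\dbar-\partial)$.

The kernel of $\Imag:\Oc_X\to\A^0_X$ is $\R$. To see this, expand the relation
$f-\overline f\in(I+\overline I)\A^0_B$ in a Taylor series in $z,\overline z$
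and put $\overline z=0$. So $\Oc_X/\R$ is the sheaf of pluriharmonic functions.

\begin{defn}\cite{V2}
A real section of $\A_X^0$ is \emph{strictly plurisubharmonic} (strictly psh)
if it is locally induced by a smooth strictly psh function on $B$. A
\emph{K\"ahler metric} is an open cover $(U_a)$ with strictly psh sections
$\varphi_a\in\A^0_X(U_a)$ whose differences are sections of
$\Oc_X/\R\subset\A^0_X$. Its \emph{K\"ahler form} is $\omega=dd^c\varphi_a$.
\end{defn}

A continuous function $u$ on the set underlying $X$ is called psh if it is
subharmonic on every holomorphic disc. It is called strictly psh if, in local
charts, $u-\epsilon|z|^2$ is psh for some $\epsilon>0$. By the theorems of
Forn\ae ss--Narasimhan \cite{FN} and Richberg \cite{Ri}, a continuous strictly
psh function extends locally to a continuous strictly psh function on $B$. We
will use Richberg's smoothing argument in the following form, which is
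essentially Theorem 1 of \cite{V2}.

\begin{lem}\label{richberg}
Let $(g_{\alpha\beta})$ be a cocycle with values in $\Oc_S/\R$ on an open cover
$(S_\alpha)$ of $S$. Suppose that $u_\alpha$ are continuous strictly psh
functions on $S_\alpha$ and that $u_\beta-u_\alpha=\Imag g_{\alpha\beta}$ at
every point. Then $S$ is K\"ahler.
\end{lem}

{\bf Proof.}
Choose real $\rho_\alpha\in\A^0_S(S_\alpha)$ with
$\rho_\beta-\rho_\alpha=\Imag g_{\alpha\beta}$. Then $u=u_\alpha-\rho_\alpha$
is a global continuous function. Take a locally finite cover by small
relatively compact open sets $V_j$, and cut-off functions $\theta_j$ with
compact support in $V_j$ such that the sets $\{\theta_j=1\}$ cover $S$. For
small $\epsilon_j>0$ the function $u_\alpha+\epsilon_j\theta_j$ is strictly psh
near $\overline V_j$. Choose $\delta_j>0$ with $\delta_j<\epsilon_k/4$ whenever
$\overline V_j$ meets $\overline V_k$. Extending to the ambient space and
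mollifying gives real sections $v_j$ of $\A^0_S$ near $\overline V_j$ such that
$\rho_\alpha+v_j$ is strictly psh and $|v_j-u-\epsilon_j\theta_j|<\delta_j$.

Let $v$ be the regularized maximum \cite[I.5.18]{D} of the $v_j|_{V_j}$, with
parameters $\delta_j$. At a point of $\partial V_j$ where $\theta_k=1$ we have
$v_j+\delta_j<v_k-\delta_k$, so $v_j$ does not contribute near that point.
Hence $v\in\A^0_S(S)$, and the $\rho_\alpha+v$ form a K\"ahler metric.
\ \hfill $\Box$

\medskip
In what follows, the restriction of a sheaf to a subset always means the
topological restriction. We need a theorem of Reiffen \cite{Re}.

\begin{lem}\label{reiffen}
Let $Y\subset X$ be a locally closed analytic subset of dimension at most $m$,
and let $\G$ be an $\Oc_X$-module. Then $H^q_c(Y,\G)=0$ for $q>m$.
\end{lem}

Reiffen's statement is for coherent sheaves. The general case follows by
descending induction on $q$, because every module is a quotient of a direct sum
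of sheaves $j_!\Oc_U$, with $j:U\to X$ an open inclusion. In particular
$H^m_c(Y,\cdot)$ is right exact on $\Oc_X$-modules. It follows that
\begin{equation}\label{cut}
\bigoplus_i H^m_c(Y_i,\G)\longrightarrow H^m_c(Y,\G)\quad\text{is surjective}
\end{equation}
whenever the open sets $Y_i\subset Y$ cover the complement of an analytic
subset of dimension less than $m$.

Finally we recall real Deligne cohomology (see \cite{EV}). Let $D(p)$ be the
complex of sheaves whose sections of degree $k$ are the triples $(a,f,w)$ with
$a\in\R$ (and $a=0$ unless $k=0$), $f\in F^p\Omega^k$ and $w\in\Omega^{k-1}$.
The differential and Beilinson's product $D(p)\otimes D(p')\to D(p+p')$ are
\begin{align*}
d(a,f,w)&=(da,\,df,\,a-f-dw),\\
(a,f,w)(a',f',w')&=(aa',\,ff',\,wf'+(-1)^kaw').
\end{align*}
Define $D_\A(p)$ by the same formulas, with $a\in\A^k$ real, $f\in F^p\A^k$ and
$w\in\A^{k-1}$. There is a multiplicative map $\rho:D(p)\to D_\A(p)$. On a
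singular space it need not be a quasi-isomorphism, and we will not need it to
be one.

\begin{lem}\label{kappa}
If $\omega$ is a K\"ahler form on $X$, there is a class $\kappa\in H^2(X,D(1))$
such that $\rho(\kappa^p)$ is represented by $(\omega^p,\omega^p,0)$ for all
$p\ge1$.
\end{lem}

{\bf Proof.}
By the product formula it suffices to treat $p=1$. After refining the cover,
$\varphi_b-\varphi_a=\Imag h_{ab}$ with $h_{ab}$ holomorphic. Then $n=\delta h$
is real and locally constant. Give the \v Cech complex of $D_\A(1)$ the
differential $\delta+(-1)^jd$ in \v Cech degree $j$. The cochain
\[
\big((d^c\varphi_a,-2i\partial\varphi_a,i\varphi_a),\ (-\Real h_{ab},0,0)\big)
\]
has coboundary
\[
\big((\omega,\omega,0),\ (0,-dh_{ab},h_{ab}),\ (-n_{abc},0,0)\big).
\]
The last two components form a \v Cech cocycle of $D(1)$. Let $\kappa$ be minus
its class.
\ \hfill $\Box$

\section{Traces Along Projections}\label{traces}
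In this section and the next we work in the following situation.

\begin{ass}\label{setup}
\ \ 
\begin{enumerate}
\item $\pi:Z\to S$ is proper and its fibers $Z_s$ have dimension at most $m$.
\item $\F$ is a coherent sheaf with support $Z$ which is flat over $S$.
\end{enumerate}
\end{ass}

We write $\F_s=\F/\mathfrak m_s\F$ for the fiber of $\F$, and $[\F_s]$ for its
$m$-dimensional cycle. Components of smaller dimension are allowed, and do not
contribute to this cycle.

\subsection{The trace of a function}
A \emph{projection} is a holomorphic map $p=(p_1,\dots,p_m):U\to\C^m$, on an
open set $U\subset Z$, such that $\phi=(p,\pi):U\to\C^m\times S$ has discrete
fibers. Put $dp=dp_1\wedge\dots\wedge dp_m$. If $Z$ is embedded in
$\C^N\times S$ near a point $x$, then a general linear map $\C^N\to\C^m$ is a
projection near $x$. So the forms $dp$ generate $\Omega^m_{Z/S}$.

For $x\in U$ the stalk $\F_x$ is a finite module over
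$\Oc_{\C^m\times S,\phi(x)}$. It has a finite free resolution, since it is flat
over $S$. For $f\in\Oc_{Z,x}$, lift multiplication by $f$ to the resolution and
let $\Tr_p(f)$ be the alternating sum of the traces. This is independent of the
choices and additive for direct sums of modules. As $\phi$ is locally finite,
summing over its fibers gives a map of sheaves
$\Tr_p:\phi_!\Oc_U\to\Oc_{\C^m\times S}$. The functor $\phi_!$ is exact, so we
obtain
\begin{equation}\label{taup}
\tau_p:R^m(\pi|_U)_!\Oc_U\longrightarrow R^m\pr_!\Oc_{\C^m\times S}
\stackrel{\int}\longrightarrow\Oc_S .
\end{equation}
The last map represents a class by a $(0,m)$-form on $\C^m$ depending
holomorphically on $S$, and integrates it against
$dz_1\wedge\dots\wedge dz_m$.

The next lemma is due to Barlet \cite{B2} for analytic families of cycles. We
recall the argument in our setting.

\begin{lem}\label{cycles}
Let $\chi$ be a smooth real $(m,m)$-form on $Z$. Then
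$u(s)=\int_{[\F_s]}\chi$ is continuous. It is locally constant if $d\chi=0$.
It is psh if $dd^c\chi$ is a product of semi-positive $(1,1)$-forms.
\end{lem}

{\bf Proof.}
On the fibers, $\chi$ is a locally finite sum of forms
$g\,dp\wedge d\overline p$, where $p$ is a projection and $g$ has compact
support in its domain. The integral of such a form is
\[
\int_{\C^m}\ \sum_{\phi(x)=(z,s)}r_x\,g(x)\ dz\wedge d\overline z ,
\]
where $r_x\ge0$ is the rank of $(\F_s)_x$ over $\Oc_{\C^m,z}$. By flatness
$r_x$ is the value of $\Tr_p(1)$ at $x$, so the sum of the $r_x$ is locally
conserved as $(z,s)$ moves. Hence the integrand is continuous, and so is $u$.

For the other statements we may pull back to a disc. There $u$ is the direct
image of the current $[\F]\wedge\chi$, where $[\F]$ is the $(m+1)$-dimensional
cycle of $\F$. Direct image commutes with $d$ and $dd^c$.
\ \hfill $\Box$

\subsection{Changing one coordinate}
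To compare two projections we use the argument principle of Gohberg and Sigal
\cite{GS}. We need it with nilpotent parameters.

\begin{lem}\label{residue}
Let $R$ be an analytic local algebra and let
\[
0\longrightarrow R\{t\}^r\stackrel{M}\longrightarrow R\{t\}^r
\longrightarrow L\longrightarrow0
\]
be exact, with $L$ free of finite rank over $R$. Let $f$ be an
$R\{t\}$-linear endomorphism of $L$, and let $\Phi$ be a lift of $f$ to the
middle term. Then
\[
\Tr_R(f)=\frac1{2\pi i}\oint\Tr(\Phi M'M^{-1})\,dt,
\]
where $M'=\partial M/\partial t$ and the contour is a small circle about $0$.
\end{lem}

{\bf Proof.}
Write $\Phi M=M\Phi_1$. Changing $\Phi$ by $MH$ changes the integrand by the
holomorphic function $\Tr(HM')$. Replacing $(M,\Phi)$ by $(AMB,A\Phi A^{-1})$,
with $A,B$ invertible, changes it by $\Tr(\Phi A^{-1}A')+\Tr(\Phi_1B'B^{-1})$,
which is also holomorphic. Adding an identity block to $M$ has no effect. Any
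two such presentations over the local ring $R\{t\}$ are related by these
operations. So we may take $M=t-C$, where $C$ is the matrix of $t$ in an
$R$-basis of $L$, and let $\Phi$ be the matrix of $f$ in that basis. The right
hand side is then $\Tr\Phi$.
\ \hfill $\Box$

\medskip
Fix $s\in S$. Call $y\in Z_s$ \emph{good} if $(Z_s)_\red$ is smooth of
dimension $m$ at $y$ and $\F_s$ has depth $m$ at $y$. The other points form an
analytic set of dimension less than $m$. Let $Y$ denote a small neighborhood of
a good point $y$ in $(Z_s)_\red$. A tuple $p\in(\Oc_{Z,y})^m$ is \emph{regular}
if it restricts to a system of coordinates on $Y$. A regular tuple is a
projection near $y$, and it makes $\F$ a free $\Oc_{\C^m\times S}$-module.
Indeed, $\F_s$ is free by the Auslander--Buchsbaum formula, and $\F$ is flat
over $S$. The rank is the multiplicity of $Y$ in $[\F_s]$.

Put $\K^\bullet=\Omega^\bullet_{Y\times S/S}|_{Y\times\{s\}}$. If we identify
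$Y$ with its image under $p$, then the stalk of $\tau_p$ on $H^m_c(Y,\Oc_Z)$ is
induced by the map of sheaves
\[
\Oc_Z|_Y\longrightarrow\K^m,\qquad f\longmapsto\Tr_p(f)\,dp,
\]
followed by $\int:H^m_c(Y,\K^m)\to\Oc_{S,s}$. By Stokes' theorem, $\int$
vanishes on $dH^m_c(Y,\K^{m-1})$.

Now let $m\geq1$, fix a regular tuple $t=(t_1,p')$ with $p'=(p_2,\dots,p_m)$,
and choose a basis of $\F$ for the module structure given by $t$. Sections
$f,q$ of $\Oc_Z|_Y$ then act by commuting matrices $\Phi,Q$ with entries in
$\K^0$. Set
\[
\theta(f\,dq)=\Tr(\Phi\,dQ)\wedge dp'\in\K^m .
\]

\begin{lem}\label{onevar}
This formula defines a map of sheaves $\theta:\Omega^1_{Z/S}|_Y\to\K^m$. If
$p=(q,p')$ is regular and $Y$ is small enough, then
\[
\tau_p(\xi)=\int\theta(\xi\,dq)\qquad\text{for all }\xi\in H^m_c(Y,\Oc_Z).
\]
\end{lem}

{\bf Proof.}
Embed $Z$ in $\C^N\times S$ with coordinates $x_j$. The first claim amounts to
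the chain rule
\[
\theta(f\,dg)=\sum_j\theta\Big(f\,\frac{\partial g}{\partial x_j}\,dx_j\Big),
\qquad g\in\Oc_{\C^N\times S}.
\]
For polynomials in the $x_j$ over $\Oc_S$, this follows from cyclicity of the
trace, since the undifferentiated matrices commute. The general case follows by
truncating power series and using Krull's intersection theorem.

For the second claim, write $q|_Y$ as a function of $t|_Y$, and replace $t_1$
by that function of $t$. This is a change of coordinates on $\C^m$ and does not
affect $\theta$. So we may assume that $q=t_1$ on $Y$. Then $Q=t_1+E$, where
$E$ is nilpotent at each point of $Y\times\{s\}$.

Let a new variable $z$ act on $\F$ as $q$. Then $\F$ is presented by the matrix
$Q-z$, and it is free over the ring of functions of $(z,p')$ and $S$. Write
$Q'=\partial Q/\partial t_1$. At any point of $Y$, Lemma \ref{residue} gives
\[
\Tr_p(f)(z)=\frac1{2\pi i}\oint\Tr\big(\Phi Q'(Q-z)^{-1}\big)\,dt_1,
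\]
where the dependence on $p'$ and $S$ is suppressed. With the same contour, put
\[
\eta(f)(z)=\frac1{2\pi i}\oint
\Tr\Big(\Phi Q'\log\Big(1+\frac E{t_1-z}\Big)\Big)\,dt_1 .
\]
The series for the logarithm converges on the contour for parameters near $s$,
because $E$ is nilpotent at $s$. The resulting germ does not depend on the
small circle chosen. So $\eta:\Oc_Z|_Y\to\K^0$ is a $\C$-linear map of sheaves.
Since
\[
\frac{\partial}{\partial z}\log\Big(1+\frac E{t_1-z}\Big)
=(t_1-z)^{-1}-(Q-z)^{-1},
\]
Cauchy's formula gives
\[
d\big(\eta(f)\,dp'\big)=\theta(f\,dq)-\Tr_p(f)\,dp .
\]
Apply $H^m_c(Y,\cdot)$ to this identity of maps of sheaves, and integrate.
\ \hfill $\Box$

\section{Patching of Traces}\label{patching}
We first show that the maps $\tau_p$ satisfy every linear relation that the
forms $dp$ satisfy.

\begin{lem}\label{relations}
Let $y\in Z_s$ be good, let $p^1,\dots,p^k$ be regular at $y$, and suppose that
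$\sum f_i\,dp^i=0$ in $\Omega^m_{Z/S,y}$. If $Y$ is small enough, then
$\sum\tau_{p^i}(f_i\xi)=0$ for all $\xi\in H^m_c(Y,\Oc_Z)$.
\end{lem}

{\bf Proof.}
We may assume $m\ge1$. Let $T$ be the direct limit, over shrinking
neighborhoods $Y$ of $y$, of the spaces of $\C$-linear maps
$H^m_c(Y,\Oc_Z)\to\Oc_{S,s}$. It is an $\Oc_{Z,y}$-module. Every regular tuple
$p$ gives an element $\tau_p\in T$, which changes sign when two entries are
exchanged. By Lemma \ref{onevar}, in each entry separately, $p\mapsto\tau_p$ is
the restriction of a linear map which satisfies the chain rule.

Let $V\subset\Oc_{Z,y}$ be a finite dimensional subspace containing the entries
of a regular tuple. The regular tuples form a dense Zariski open subset of
$V^m$. Given finitely many of them, choose general bases $B_1,\dots,B_m$ of
$V$. For each $j$, the given tuples then stay regular when their first $j$
entries are replaced by elements of $B_1,\dots,B_j$. Let $L:V^m\to T$ be the
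multilinear map which agrees with $\tau$ on $B_1\times\dots\times B_m$.
Expanding one entry at a time shows that $L(p)=\tau_p$ for the given tuples.
Comparing two choices of bases with a third shows that $L$ is independent of
the choices.

Letting $V$ grow, we get a multilinear map $L:(\Oc_{Z,y})^m\to T$ extending
$\tau$. By Zariski density it is alternating and satisfies the chain rule in
each entry. Therefore $dp\mapsto L(p)$ defines an $\Oc_{Z,y}$-linear map
$\Omega^m_{Z/S,y}\to T$, and so $\sum f_i\tau_{p^i}=0$ in $T$.
\ \hfill $\Box$

\medskip
A class $x\in H^{2m}(Z_s,\Omega^{\le m}_{Z/S})$ maps to the class of a smooth
$2m$-form $w$ in the complex $\A_{Z_s}^\bullet/F^{m+1}$. We write
$\int_{[\F_s]}x$ for $\int_{[\F_s]}w$. This is well defined, by Stokes' theorem
and for reasons of type. We fix the sign of $\int$ in (\ref{taup}) to agree
with this convention.

\begin{prop}\label{trace}
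Under Assumption \ref{setup} there is a map of sheaves
\[
\tau:R^{2m}\pi_*\Omega^{\le m}_{Z/S}\longrightarrow\Oc_S
\]
with the following properties.
\begin{enumerate}
\item The value of $\tau(x)$ at $s$ is $\int_{[\F_s]}x$.
\item $\tau$ sends the image of $R^{2m}\pi_*\R$ into the subsheaf
$\R\subset\Oc_S$.
\end{enumerate}
\end{prop}

{\bf Proof.}
Let $\mathcal P=\bigoplus j_!\Oc_U$, the sum being over all projections
$(U,p)$. The forms $dp$ define a surjection $\mathcal P\to\Omega^m_{Z/S}$; call
its kernel $\mathcal N$. By Lemma \ref{reiffen} the sequence
\[
R^m\pi_*\mathcal N\longrightarrow R^m\pi_*\mathcal P\longrightarrow
R^m\pi_*\Omega^m_{Z/S}\longrightarrow0
\]
is exact. The maps (\ref{taup}) define a map $R^m\pi_*\mathcal P\to\Oc_S$. We
claim that it vanishes on the image of $R^m\pi_*\mathcal N$, and we check this
on the stalk at $s$.

The sheaf $\mathcal N$ is generated by finite relations $\sum f_i\,dp^i=0$ on
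open sets $U$. By right exactness, it suffices to show that
$\sum\tau_{p^i}(f_i\xi)=0$ for each such relation and each
$\xi\in H^m_c(U\cap Z_s,\Oc_Z)$. Outside an analytic subset of $U\cap Z_s$ of
dimension less than $m$, all points are good and all the $p^i$ are regular. So
the claim follows from (\ref{cut}) and Lemma \ref{relations}. We obtain
\[
\tau:R^m\pi_*\Omega^m_{Z/S}\longrightarrow\Oc_S,\qquad
\tau(\xi\,dp)=\tau_p(\xi).
\]

By Lemma \ref{reiffen} and the spectral sequence of the Hodge filtration,
\[
R^{2m}\pi_*\Omega^{\le m}_{Z/S}=\coker\big(d:R^m\pi_*\Omega^{m-1}_{Z/S}
\to R^m\pi_*\Omega^m_{Z/S}\big).
\]
So we must show that $\tau\circ d=0$. By (\ref{cut}) and right exactness, it is
enough to treat a class $\xi\,dp'$, where $\xi\in H^m_c(Y,\Oc_Z)$, $Y$ is a
small neighborhood of a good point, and $p'$ is part of a regular tuple $t$.
The forms $dq$ with $(q,p')$ regular generate $\Omega^1_{Z/S}$ near that point.
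Hence Lemma \ref{onevar} gives $\tau(\alpha\wedge dp')=\int\theta(\alpha)$ for
all $\alpha\in H^m_c(Y,\Omega^1_{Z/S})$. But
$\theta(df)=d(\Tr_t(f)\,dp')$, so $\tau(d\xi\wedge dp')=0$.

It remains to check (1) and (2). Let $p$ be regular on $Y$, and let $r$ be the
multiplicity of $Y$ in $[\F_s]$. On $Y\times\{s\}$ the function $\Tr_p(f)$
takes the values $rf|_Y$. This proves (1) for the classes $\xi\,dp$, and these
generate by (\ref{cut}).

The group $H^{2m}(Z_s,\R)$ is generated by the images of the groups
$H^{2m}_c(Y,\R)$. A class $x$ in such a group is pulled back by $p$ from
$p(Y)\subset\C^m$. Its image in $H_c^{2m}(Y,\Omega^{\le m}_{Z/S})$ is therefore
represented by $p^*\zeta$ for some $\zeta\in H^m_c(p(Y),\Omega^m_{\C^m})$. For
a holomorphic function $g$ on an open subset of $\C^m$ we have
$\Tr_p(g\circ p)=rg$ in $\Oc_{\C^m\times S}$. So $\tau(x)=r\int\zeta$ is a
constant in $\Oc_{S,s}$. It is real by (1).
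\ \hfill $\Box$

\section{Descent}
We can now lift the cocycle of Varouchas' potentials from $S_\red$ to $S$.

\begin{prop}\label{potentials}
Let $\omega$ be a K\"ahler form on $X$. Let $\F$ be a coherent sheaf on
$X\times S$ which, together with its support $Z$, satisfies Assumption
\ref{setup}. There are open sets $X_\alpha\subset X$ and real $(m,m)$-forms
$\chi_\alpha$ on $X_\alpha$ such that:
\begin{enumerate}
\item the open sets $S_\alpha=\{s\mid Z_s\subset X_\alpha\}$ cover $S$;
\item $dd^c\chi_\alpha=\omega^{m+1}$;
\item the functions $u_\alpha(s)=\int_{[\F_s]}\chi_\alpha$ satisfy
$u_\beta-u_\alpha=\Imag g_{\alpha\beta}$ at every point, for some cocycle
$(g_{\alpha\beta})$ with values in $\Oc_S/\R$.
\end{enumerate}
\end{prop}

{\bf Proof.}
Give $Z$ the structure defined by the annihilator of $\F$, and write
$D=D(m+1)$ and $D_\A=D_\A(m+1)$. The triples $(0,f,w)$ form a subcomplex of $D$
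which is quasi-isomorphic to $\Omega^{\le m}[-1]$, and the quotient is $\R$. On
a compact analytic set $K$ of dimension at most $m$, neither $\R$ nor
$\Omega^{\le m}$ has cohomology above degree $2m$; for the latter this follows
from Lemma \ref{reiffen}. Hence $H^{2m+2}(K,D)=0$ for such $K\subset X$, and on
$Z$ we have
\[
R^{2m+1}\pi_*D=\coker\big(R^{2m}\pi_*\R\to R^{2m}\pi_*\Omega_Z^{\le m}\big).
\]
By Proposition \ref{trace}(2), $\tau$ induces a map
\[
\overline\tau:R^{2m+1}\pi_*D\longrightarrow\Oc_S/\R .
\]

For a section $e=(a,f,w)$ of $D_\A^{2m+1}$ near $Z_s$, put
$I_s(e)=\Imag\int_{[\F_s]}w$. This vanishes on coboundaries, since for them
$w=a'-f'-dw'$ with $a'$ real and $f'\in F^{m+1}$. Every class
$x\in H^{2m+1}(Z_s,D)$ comes from $\Omega^{\le m}$, so Proposition
\ref{trace}(1) gives
\begin{equation}\label{value}
\Imag\overline\tau(x)(s)=I_s(\rho(x)).
\end{equation}

Let $\G$ denote the Godement resolution on $X$. Since $D_\A$ consists of fine
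sheaves, $D_\A\to\G D_\A$ is a quasi-isomorphism on sections over any open set.
Represent the class $\kappa^{m+1}$ of Lemma \ref{kappa} by a cocycle
$c\in\Gamma(X,\G D)$. Then
\[
\rho(c)=(\omega^{m+1},\omega^{m+1},0)+dv
\]
for some $v\in\Gamma(X,\G D_\A)$. As $H^{2m+2}(Z_s,D)=0$, each $Z_s$ has a
neighborhood $X_\alpha$ in $X$ on which $c=db_\alpha$. This gives (1). Modulo a
coboundary, $\rho(b_\alpha)-v$ is equal to a section
$e_\alpha=(a_\alpha,f_\alpha,w_\alpha)$ of $D_\A$ over $X_\alpha$, and
\[
de_\alpha=(\omega^{m+1},\omega^{m+1},0).
\]

Put $\chi_\alpha=\Imag w_\alpha^{m,m}$. From $a_\alpha=f_\alpha+dw_\alpha$ and
$f_\alpha\in F^{m+1}$ we get
$\partial a_\alpha^{m,m+1}=\partial\dbar w_\alpha^{m,m}$. Since $a_\alpha$ is
real,
\[
\omega^{m+1}=\partial a_\alpha^{m,m+1}+\overline{\partial a_\alpha^{m,m+1}}
=2i\partial\dbar\chi_\alpha,
\]
which is (2).

Finally, $b_\beta-b_\alpha$ defines a class in
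$H^{2m+1}(X_\alpha\cap X_\beta,D)$. Pull it back to
$\pi^{-1}(S_\alpha\cap S_\beta)$ and let $g_{\alpha\beta}$ be its image under
$\overline\tau$. The $g_{\alpha\beta}$ form a cocycle because the
$b_\beta-b_\alpha$ do. The class of $\rho(b_\beta-b_\alpha)$ is represented by
$e_\beta-e_\alpha$, and $I_s(e_\alpha)=u_\alpha(s)$. So (3) follows from
(\ref{value}).
\ \hfill $\Box$

\begin{thm}\label{main}
Let $\pi:X\to S$ be a morphism of complex spaces, with $X$ K\"ahler. Suppose
that some coherent sheaf $\F$ on $X$ is flat over $S$ and has support which is
proper and surjective over $S$. Then $S$ is K\"ahler. In particular, $S$ is
K\"ahler if $\pi$ is proper, flat and surjective.
\end{thm}

{\bf Proof.}
Let $Z$ be the support of $\F$. Fix $s\in S$ and put $m=\dim Z_s$. Nearby
fibers have dimension at most $m$. By Lemma \ref{cycles} their volume
$\nu=\int_{[\F_{s'}]}\omega^m$ is constant, and hence positive. So the fiber
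dimension is locally constant. Working on one connected component of $S$, we
may assume that $m$ and $\nu$ are constant.

Regard $\F$ as a sheaf on the graph of $\pi$ and apply Proposition
\ref{potentials}. The functions $u_\alpha$ are continuous by Lemma
\ref{cycles}. Let $s\in S_\alpha$, and let $\psi=|z|^2$ in a chart of $S$ at
$s$. Since $Z_s$ is compact, there is an $\epsilon>0$ such that
$\omega-\epsilon\,dd^c(\psi\circ\pi)$ is semi-positive near $Z_s$. We have
\[
dd^c\big(\chi_\alpha-\epsilon(\psi\circ\pi)\,\omega^m\big)
=\big(\omega-\epsilon\,dd^c(\psi\circ\pi)\big)\wedge\omega^m .
\]
By Lemma \ref{cycles}, $u_\alpha-\epsilon\nu\psi$ is psh near $s$. Thus the
$u_\alpha$ are strictly psh, and Lemma \ref{richberg} shows that $S$ is
K\"ahler.
\ \hfill $\Box$

\section{The Case of Douady Spaces}\label{douady}
Proposition \ref{potentials} applies also to families whose members overlap.
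We use two theorems of Barlet. First, a flat family of compact subspaces of $X$
of pure dimension $m$, parametrized by $S$, defines a holomorphic map $c$ from
$S_\red$ to the space of compact $m$-cycles of $X$ \cite{B1}. Second, if
$dd^c\chi=\omega^{m+1}$ on an open set $X'\subset X$, then
$C\mapsto\int_C\chi$ is continuous and strictly psh on the cycle space of $X'$
(\cite{B2}, see also \cite{V2}). For the Weil--Petersson geometry of families
of submanifolds, see \cite{AS}.

\begin{thm}
Let $X$ be a K\"ahler space and let $Z\subset X\times S$ be proper and flat
over $S$, with fibers of pure dimension $m$. If the map $c$ has discrete
fibers, then $S$ is K\"ahler. In particular, an open subspace of the Douady
space of $X$ is K\"ahler if its points correspond to reduced subspaces of pure
dimension $m$.
\end{thm}

{\bf Proof.}
Apply Proposition \ref{potentials} to $\Oc_Z$. Each $u_\alpha$ is the pullback
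by $c$ of a continuous strictly psh function. Every point of $S_\red$ has
arbitrarily small neighborhoods $V$ which are finite over an open subset $V'$
of the cycle space. Take $\psi=|z|^2$ in a chart containing $V$, and a smooth
function $\lambda$ with compact support in $V'$. Then
$\sigma=(\lambda\circ c)^2\psi$ has compact support in $V$. If $\zeta$ denotes
coordinates on $V'$, the Cauchy--Schwarz inequality gives
\[
dd^c\sigma\ \ge\ \tfrac12(\lambda\circ c)^2dd^c\psi-C\,c^*dd^c|\zeta|^2
\]
for some constant $C$.

Choose a locally finite family $\sigma_1,\sigma_2,\dots$ of such functions so
that the sets $\{\lambda_j\circ c\ne0\}\subset V_j$ cover $S$. For small
$\epsilon_j>0$ the function $2^{-j}u_\alpha+\epsilon_j\sigma_j$ is psh, and it
is strictly psh on the $j$-th of these sets. The choice of $\epsilon_j$ does
not depend on $\alpha$, because the $u_\beta-u_\alpha$ are pluriharmonic. Hence
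the functions $u_\alpha+\sum\epsilon_j\sigma_j$ are strictly psh, and Lemma
\ref{richberg} applies.

For the last statement, the Douady space is second countable \cite{F}, and a
reduced subspace of pure dimension is determined by its cycle.
\ \hfill $\Box$

\section{Two examples}\label{examples}
The first example is classical. It shows that Theorem \ref{main} says more than
the corresponding statement about $S_\red$. Let $S$ be the non-trivial first
order thickening of $\Pb^2$ by its canonical sheaf
\cite[Exercise III.5.9]{H}. No non-trivial power of $\Oc(1)$ extends to $S$, so
the map $H^2(S,\R)\to H^2(S,\Oc_S)$ is injective. The class of a K\"ahler
metric would be a non-zero element of its kernel. So $S$ is not K\"ahler,
although $\Pb^2\to S$ is finite and surjective. By Theorem \ref{main}, no
K\"ahler space is proper, flat and surjective over $S$.

The second example concerns Problem (A).

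\begin{thm}
There is a connected non-compact K\"ahler surface $X$ such that the Douady
space $X^{[2]}$ of subspaces of length two is not K\"ahler.
\end{thm}

{\bf Proof.}
For every integer $k\ge1$ choose $k$ distinct points of $\Pb^1\times\{k\}$. Let
$X$ be the blow-up of $\Pb^1\times\C$ at all these points. They form a closed
discrete set. So we get a K\"ahler form on $X$ by pulling back a product metric
and making the usual small correction near each exceptional curve, with
disjoint supports.

Let $b:W\to X\times X$ be the blow-up of the diagonal, with exceptional divisor
$E$. The quotient of $W$ by the exchange of factors is $X^{[2]}$. Suppose that
$X^{[2]}$ is K\"ahler. Since $W\to X^{[2]}$ is finite, the pullback
$\beta\in H^2(W,\R)$ of a K\"ahler class is positive on every compact curve.
Write
\[
\beta=b^*\gamma-\epsilon[E],\qquad\gamma\in H^2(X\times X,\R).
\]
Evaluating on a fiber of $E$ over the diagonal shows that $\epsilon>0$. Let
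$a\in H^2(X,\R)$ be the restriction of $\gamma$ to $X\times\{x\}$. It does not
depend on $x$.

Let $C\subset X$ be a smooth compact curve and let $x\in C$. The strict
transform of $C\times\{x\}$ meets $E$ once, transversally. Therefore
\[
a\cdot C>\epsilon .
\]
The fiber of $X\to\C$ over $k$ is a sum of $k+1$ smooth curves, and it is
homologous to the fiber $C_0$ over $0$. So $a\cdot C_0>(k+1)\epsilon$ for every
$k$, which is impossible.
\ \hfill $\Box$

\end{document}
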